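\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,shuffle}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OF}{\mathcal{OF}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\title{The exact flow is the only symplectic Lie--Butcher series}
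\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the Lie--Butcher series methods that preserve Lie--Poisson brackets. Let $\g$ be a semisimple Lie algebra. A method preserves the bracket to order $p$, for all Hamiltonians on all powers of $\g^*$, if and only if it has order $p$ on all powers of the group. It preserves some perturbation of the bracket to order $p$ if and only if it has effective order $p$. Thus the exact flow is the only symplectic Lie--Butcher series, and its conjugates are the only ones that are conjugate to Poisson maps. For an arbitrary $\g$, a method with finitely many stages that is Poisson on all powers of $\g^*$ exists exactly when $[\g,[\g,\g]]=0$.
\end{abstract}

\tableofcontents

\section{Introduction}

Symplectic integration on a vector space has a complete description in terms of rooted trees. Calvo and Sanz-Serna \cite{CS} characterised the symplectic $B$-series. These form a large group, which contains the Gauss methods of every even order. Substituting one $B$-series into another gives backward error analysis, and also gives structure preserving integrators of high order \cite{CHV,HLW}.

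On a manifold with a Lie group action, $B$-series are replaced by the Lie--Butcher series (LB-series) of Munthe-Kaas \cite{MK95}. They cover the Crouch--Grossman methods \cite{CG}, the Runge--Kutta--Munthe-Kaas methods \cite{MK99} and the commutator-free methods \cite{CMO}. Their composition is encoded by the Hopf algebra of Munthe-Kaas and Wright \cite{MKW}. Their substitution law was obtained recursively by Lundervold and Munthe-Kaas \cite{LMK}, and Rahm \cite{Rahm} derived it from the post-Lie operad.

These tools were proposed in \cite{LMK} as a route to structure preserving integration of Lie--Poisson systems. The setting looks favourable: every LB-series preserves coadjoint orbits, and Lie group methods can be made to preserve the energy as well \cite{EF}. What has been missing is the counterpart of the theorem of Calvo and Sanz-Serna. Bogfjellmo and Marthinsen \cite{BM} record the interest in whether there are symplectic methods with a format like that of Crouch--Grossman or Munthe-Kaas. The symplectic methods found so far are of other types. They are variational and partitioned \cite{BM,BRM}, collective \cite{MMV} or isospectral \cite{MV}, and the tree expansions developed for Poisson integrators use other families of trees \cite{BrM,BLC}. On the negative side, energy drift was observed numerically for the Lie--Newmark method in \cite{BOS}. We know of no earlier classification.

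We prove that the counterpart is a rigidity theorem. Fix a semisimple Lie algebra $\g$, for instance $\mathfrak{so}(3)$, and consider all Hamiltonians on all powers of $\g^*$. Theorem~\ref{thm:main} states that an LB-series method preserves the bracket only up to its order of accuracy. It also states that conjugation does not help. If the method becomes Poisson after a near-identity change of variables, which may depend on the Hamiltonian in any way, then it is a processed exact flow. In particular, rescaling of time is the only substitution that takes Hamiltonian vector fields to Hamiltonian vector fields. Theorem~\ref{thm:dichotomy} shows how far the Euclidean theory does extend: symplectic Runge--Kutta methods have analogues exactly for the Lie algebras with $[\g,[\g,\g]]=0$.

The proof studies how an LB-series fails to commute with the evaluation of an observable. Commutation is the functional equivariance of McLachlan and Stern \cite{MS}, which Stern and Suri \cite{SS} formulated for modified vector fields. Symplectic $B$-series have this property for quadratic observables. By theorems of Chartier and Murua \cite{CM} and of Iserles, Quispel and Tse \cite{IQT}, only the exact flow has it for cubic ones. We couple copies of $\g^*$ on very different scales, and show that a Poisson LB-series must have it for every observable. Conjugacies are removed by averaging over periodic flows. The use of conserved momenta to force exactness goes back to Ge and Marsden \cite{GM}.

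The results concern LB-series applied to the standard formulation $f=dH$. They do not apply to partitioned methods, to methods built on the Cayley map, or to methods that first alter $f$ by an isotropy term. The number of copies of $\g^*$ used in the proof grows with the order. For methods with finitely many stages, one copy is enough to exclude the Poisson property.

Section~\ref{sec:prelim} fixes notation. In section~\ref{sec:test} we build triangular test systems as limits of Hamiltonian systems. Section~\ref{sec:exp} introduces an algebra of expansions and a linear form on it, the defect. In section~\ref{sec:identity} we turn the Poisson property into an identity for the defect, and in section~\ref{sec:vanish} we show that the defect vanishes. The classification is proved in section~\ref{sec:main}. Section~\ref{sec:stages} treats methods with finitely many stages.

\section{Preliminaries}
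\label{sec:prelim}

We work over $\R$. Lie algebras that act on manifolds are finite-dimensional, semisimple Lie algebras are nonzero, and maps between manifolds are smooth.

\subsection{Trees and forests}

Our notation follows \cite{Rahm}. The space $\OF$ is spanned by the ordered forests of planar rooted trees. It contains the free Lie algebra $\cL=\bigoplus_{n\geq1}\cL_n$ on the planar trees, graded by the number of vertices. Left grafting is written $\triangleright$. The map $B^+(\omega)=\omega\triangleright\bullet$ is a bijection from forests to trees, with inverse $B^-$.

We write $\Delta_{\shuffle}(\omega)=\sum\omega_{(1)}\otimes\omega_{(2)}$ for the shuffle coproduct. The Grossman--Larson product is $\omega\diamond\omega'=\sum\omega_{(1)}(\omega_{(2)}\triangleright\omega')$. In particular
\begin{equation}\label{eq:GL}
\omega\diamond\bullet=\sum\omega_{(1)}B^+(\omega_{(2)}).
\end{equation}
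The triple $(\OF,\diamond,\Delta_{\shuffle})$ is a Hopf algebra with primitive part $\cL$. It is the enveloping algebra of $\cL$ for the bracket $\llbracket a,c\rrbracket=a\diamond c-c\diamond a$, see \cite{ELM}.

\subsection{LB-series}

A \emph{system} consists of a manifold $M$, a left action of a Lie group with Lie algebra $\fa$, and a map $f:M\to\fa$. It describes the equation $\dot y=f(y)\cdot y$. For $a\in\fa$, let $a_M$ be the vector field $y\mapsto a\cdot y$. Each tree $\tau$ gives a map $F(\tau):M\to\fa$ and each forest $\omega$ gives a differential operator $X_\omega$, by $X_\emptyset=\mathrm{id}$ and
\begin{equation}\label{eq:eldiff}
F(B^+\omega)=X_\omega f,\qquad (X_{\tau_1\cdots\tau_m}\psi)(y)=\big((a_1)_M\cdots(a_m)_M\psi\big)(y),\quad a_i=F(\tau_i)(y).
\end{equation}
The rule $F([a,c])=-[F(a),F(c)]$ extends $F$ to a post-Lie morphism on $\cL$. For $c\in\cL$ the operator $X_c$ is the vector field $F(c)(y)\cdot y$, and $X=X_\bullet$ is the vector field of the system. By \cite{MKW},
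\[
X_{\omega\diamond\omega'}=X_\omega X_{\omega'},\qquad X_\omega(\psi\chi)=\sum (X_{\omega_{(1)}}\psi)(X_{\omega_{(2)}}\chi).
\]
We use freely that $F$ and $X_\omega$ are natural: they are intertwined by any map of manifolds that is equivariant for a morphism of Lie algebras and intertwines the maps $f$.

A \emph{method} is a consistent exponential LB-series. We write it as
\[
\alpha=\exp^\diamond(\beta),\qquad \beta=\bullet+\beta_2+\beta_3+\cdots,\quad \beta_n\in\cL_n.
\]
Its step $\Phi_h$ is the formal time-one flow of the modified vector field $\widetilde X=\sum h^nX_{\beta_n}$. The exact flow has $\beta=\bullet$. \emph{Processing} by a Lie series $c$ replaces $\alpha$ by $\exp^\diamond(c)\diamond\alpha\diamond\exp^\diamond(-c)$.

When $\R^d$ acts on itself by translations, $\alpha$ reduces to a $B$-series. We say that $\alpha$ \emph{has $s$ stages} if this is the $B$-series of a Runge--Kutta method with $s$ stages. The $s$-stage methods of \cite{CMO,CG,MK99} are examples, whether explicit or implicit.

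A given Lie algebra $\g$ satisfies polynomial identities, so it does not see all of $\cL$. Let $\cN(\g)$ be the set of $c\in\cL$ such that $F(c)=0$ for all $N$ and all systems with Lie algebra $\g^N$. This is a graded ideal for $\llbracket\cdot,\cdot\rrbracket$.

\begin{definition}
Let $1\leq p\leq\infty$. A method has \emph{order $p$ on $\g$} if $\beta_n\in\cN(\g)$ for $2\leq n\leq p$. It has \emph{effective order $p$ on $\g$} if it has order $p$ on $\g$ after processing.
\end{definition}

Thus order $p$ on $\g$ means local error $O(h^{p+1})$ for all differential equations on all powers of a group with Lie algebra $\g$.

\subsection{Lie--Poisson systems}

The coadjoint action of $\fa$ on $\fa^*$ and the Lie--Poisson bracket are given by
\[
\langle a\cdot\mu,a'\rangle=\langle\mu,[a',a]\rangle,\qquad \{I,H\}(\mu)=\pi(dI,dH)=\langle\mu,[dI,dH]\rangle.
\]
A Hamiltonian $H:\fa^*\to\R$ defines the system $f=dH$, with $X=\{\cdot,H\}$.

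\begin{definition}
A method is \emph{Poisson to order $p$ on $\fa$} if $\Phi_h^*\pi=\pi+O(h^{p+1})$ for every $H$. It is \emph{nearly Poisson to order $p$ on $\fa$} if for every $H$ there is a formal series of smooth bivector fields $\pi_h=\pi+h\pi_1+\cdots$ with $\Phi_h^*\pi_h=\pi_h+O(h^{p+1})$. We omit the order when $p=\infty$.
\end{definition}

No Jacobi identity is required of $\pi_h$, and nothing is assumed about its dependence on $H$. A method that is conjugate to a Poisson map by any formal change of variables $\mathrm{id}+O(h)$ is nearly Poisson. The operator $\Phi_h^*-\mathrm{id}$ is the Lie derivative $L_{\widetilde X}$ times an invertible series. The condition is therefore equivalent to
\begin{equation}\label{eq:nearly}
L_{\widetilde X}\pi_h=O(h^{p+1}).
\end{equation}
The following example shows the source of the obstruction.

\begin{example}
Take two spins $\eps\nu,w\in\R^3\cong\mathfrak{so}(3)^*$, with their scalar product as Hamiltonian. Then $\dot\nu=w\times\nu$ and $\dot w=\eps\,\nu\times w$. A Poisson method commutes with rotations. It can therefore change the total spin $\eps\nu+w$ only by an equivariant vector of Casimirs, and such a vector is zero. Suppose that the method has weights $b_i$ and nodes $c_i$, and put $A=w\times\cdot$. One step gives
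\[
\nu_1=e^{hA}\nu+O(\eps),\qquad w_1=w-\eps h\sum_i b_iAe^{c_ihA}\nu+O(\eps^2).
\]
Conservation forces $\sum_i b_ie^{c_ix}=(e^x-1)/x$, which no finite sum satisfies. The light spin is moved by the group action, while the heavy spin sees it through a quadrature rule. The Poisson property requires these two to agree.
\end{example}

\section{A family of test systems}
\label{sec:test}

In this section we show that triangular systems are limits of Lie--Poisson systems. From here until Proposition~\ref{prop:homogeneous} we fix a non-abelian Lie algebra $\g$ and an element $b\in\cL_n$ with $n\geq2$. We assume one of the following.
\begin{itemize}
\item[(P)] $L_{X_b}\pi=0$ for all $N$ and all Hamiltonians on $(\g^N)^*$.
\item[(C)] $\g$ is semisimple, and for all $N$ and all Hamiltonians on $(\g^N)^*$ there is a bivector field $\pi'$ with $L_{X_b}\pi=L_X\pi'$.
\end{itemize}
Let $G$ be a matrix group with Lie algebra $\g$. If $\g$ is semisimple, we take the adjoint group.

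Choose $Z\in\g$ and $\bar\mu\in\g^*$ with $Z\cdot\bar\mu\neq0$. The curve $\exp(tZ)\cdot\bar\mu$ will be our clock. In case (P), put $S=\{0\}$ and let $\int_S$ be evaluation at $t=0$. In case (C), put $S=\R/2\pi\mathbb{Z}$ with the usual integral, and require that $\exp(2\pi Z)=1$ and that the clock is an embedding of $S$. This is possible because $G$ contains a circle, and a generic point of $\g^*$ has trivial stabiliser in that circle. In both cases, let $\sigma$ be a function on $\g^*$ with $\sigma(\bar\mu)=0$ whose derivative along $Z\cdot\mu$ is $1$ near $\bar\mu$.

\begin{definition}
A \emph{test system} is a system on $(\g^*)^{m+1}\ni(\mu_0,\dots,\mu_m)$, with the coadjoint action, of the form
\[
f_0=Z,\qquad f_j=(X\gamma_j)\gamma_j^{-1},\qquad \gamma_j=\exp\varphi_j(\mu_0,\dots,\mu_{j-1}),
\]
where the maps $\varphi_j$ are $\g$-valued with compact support. A \emph{base orbit} is a solution $z(t)$ with $\mu_0(0)=\bar\mu$.
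\end{definition}

The definition is recursive, since $X\gamma_j$ involves only $f_0,\dots,f_{j-1}$. Along a solution, $\gamma_j^{-1}\cdot\mu_j$ is constant. In case (C) all solutions are therefore $2\pi$-periodic. We record three further properties.
\begin{itemize}
\item[(T1)] Two test systems can be joined to a single one by sharing the variable $\mu_0$.
\item[(T2)] Any $\g$-valued function $k$ defined near $z(0)$ agrees near $z(0)$ with a possible next component $f_{m+1}$. Indeed, $X$ does not vanish at $z(0)$. So we can solve $X\gamma=k\gamma$ locally with $\gamma=1$ on a transversal hypersurface, and then cut off $\log\gamma$.
\item[(T3)] If $c\in\cL_j$ with $j\geq2$, then $F(c)$ has no $\mu_0$-component, because $f_0$ is constant.
\end{itemize}

Writing a point of $(\g^N)^*$ as $(\eps_1\mu_1,\dots,\eps_N\mu_N)$, with nonzero \emph{weights} $\eps_j$, is a change of coordinates that commutes with the action. In the new coordinates the bracket is $\sum_j\eps_j^{-1}\{\cdot,\cdot\}_j$ and $f_j=\eps_j^{-1}\partial H/\partial\mu_j$. We call a Lie--Poisson system in such coordinates \emph{admissible}, with the extra requirement in case (C) that its flow is $2\pi$-periodic. Below, $O(\eps^2)$ means $\eps^2$ times a function that is smooth in all variables, including $\eps$.

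\begin{lemma}\label{lem:extension}
Let $(M,H)$ be admissible, let $\varphi:M\to\g$ have compact support and put $\gamma=\exp\varphi$. On $M\times\g^*\ni(y,\nu)$, give $\nu$ the weight $\eps$. Let $\Gamma_\eps$ be the time-one map of the Hamiltonian $\eps\langle\nu,\varphi(y)\rangle$. Then $\Gamma_\eps$ extends smoothly to $\eps=0$, with $\Gamma_0(y,\nu)=(y,\gamma(y)\cdot\nu)$. For every function $I$ on $M$,
\begin{equation}\label{eq:Ieps}
I_\eps:=I\circ\Gamma_\eps^{-1}=I+\eps\langle\nu,\{\gamma,I\}\gamma^{-1}\rangle+O(\eps^2).
\end{equation}
The Hamiltonian $H_\eps$ is admissible. Its map $f^\eps$ extends smoothly to $\eps=0$, with $f^0=(f,(X\gamma)\gamma^{-1})$.
\end{lemma}

\begin{proof}
The flow $\Gamma^s_\eps$ solves $\dot\nu=\varphi(y)\cdot\nu$ and $\dot y=\eps\{y,\langle\nu,\varphi\rangle\}_M$. It is complete, because $\varphi$ has compact support and the equations are linear in $\nu$. This gives the first claim. Next,
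\[
\frac{d}{ds}\,I\circ\Gamma_\eps^{-s}=\eps\langle\nu,\{\varphi,I\}\rangle\circ\Gamma_\eps^{-s}
=\eps\langle\nu,e^{s\ad\varphi}\{\varphi,I\}\rangle+O(\eps^2).
\]
Integrating over $[0,1]$ gives \eqref{eq:Ieps}, by the formula for the derivative of the exponential. The map $\Gamma_\eps$ is Poisson, so it conjugates the flow of $H$ to that of $H_\eps$. Finally, \eqref{eq:Ieps} with $I=H$ gives the limit of $f^\eps$.
\end{proof}

\begin{proposition}\label{prop:limit}
Every test system is a limit of admissible systems on the same manifold, with all derivatives of $f$ converging uniformly on compact sets.
\end{proposition}

\begin{proof}
For $m=0$, take $H=\langle\mu_0,Z\rangle$. Suppose that admissible systems converge to $(f_0,\dots,f_{m-1})$. Apply Lemma~\ref{lem:extension} with $\varphi=\varphi_m$ to each of them, and let the new weights tend to zero sufficiently fast.
\end{proof}

\section{An algebra of expansions}
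\label{sec:exp}

We now collect the LB-expansions of all observables of all test systems in one commutative algebra.

The dual space $\OF^*$ is an algebra under $(xy)(\omega)=\sum x(\omega_{(1)})y(\omega_{(2)})$. It is the completion of the shuffle algebra of Munthe-Kaas and Wright. Let $\cR$ be the algebra of continuous maps $S\to\OF^*$, with the topology of uniform convergence of the value at each forest. We usually suppress the variable $t\in S$. The formula
\[
(Xx)(\omega)=x(\omega\diamond\bullet)
\]
defines a derivation of $\cR$, since $\bullet$ is primitive. Put
\[
\cE=\{E\in\cR: XE=0,\ E(\emptyset)=0\}.
\]
Smooth functions can be applied to elements of $\cR$, by Taylor expansion around the values at $\emptyset$. Closed unital subalgebras are stable under this operation, by polynomial approximation.

Let $z(t)$ be a solution of a system, $2\pi$-periodic in case (C). The \emph{expansion} of a function $\psi$ along $z$ is the element $\omega\mapsto(X_\omega\psi)(z(t))$ of $\cR$. Taking expansions respects products, smooth functions and $X$. We use the same letter for a function and its expansion.

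Let $\cB\subset\cR$ be the closure of the set of expansions along base orbits of test systems. It is a subalgebra by (T1).

We need two operations. For $x\in\cR$, define $\hat x\in\cR$ by
\[
\hat x(\emptyset)=x(\emptyset),\qquad \hat x(B^+\omega)=(Xx)(\omega),\qquad \hat x(\tau_1\cdots\tau_m)=0\quad(m\geq2).
\]
For $\gamma=\exp\varphi$ with $\varphi\in\g\otimes\cR$, put $k=(X\gamma)\gamma^{-1}\in\g\otimes\cR$, and define a matrix $\tilde\gamma$ over $\cR$ by
\[
\tilde\gamma(\tau_1\cdots\tau_m)=k(B^-\tau_m)\cdots k(B^-\tau_1)\,\gamma(\emptyset)\qquad(m\geq0).
\]
Both operations are continuous. By \eqref{eq:eldiff}, they give the expansions of a new real variable with $\dot\eta=Xx$ and of a new group variable with $\dot g=kg$. These variables agree with $x$ and $\gamma$ along the exact solution, but their LB-expansions are in general different.

\begin{lemma}\label{lem:hats}
The two operations have the following properties.
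\begin{enumerate}
\item The element $\hat x-x$ and the entries of $\gamma^{-1}\tilde\gamma-1$ lie in $\cE$.
\item We have $\tilde\gamma=\exp(\lambda)\gamma(\emptyset)$ with $\lambda\in\g\otimes\cR$. If $\gamma=\exp(xP)$ with $P\in\g$, then $\tilde\gamma=\exp(\hat xP)$.
\item Let $\gamma$ come from a function on a system, and adjoin a variable in $\g^*$ with $\dot\nu=k\cdot\nu$. Its expansion along the solution $\nu(t)=\gamma(z(t))\cdot\nu_0$ is $\tilde\gamma\cdot\nu_0$.
\item If $\varphi\in\g\otimes\cB$, then $\Ad\tilde\gamma^{-1}$ has entries in $\cB$. If $x\in\cB$, then $\hat x\in\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:GL} we have $\hat x(\omega\diamond\bullet)=\hat x(B^+\omega)$ and $\tilde\gamma(\omega\diamond\bullet)=\sum k(\omega_{(2)})\tilde\gamma(\omega_{(1)})$. Hence $X\hat x=Xx$ and $X\tilde\gamma=k\tilde\gamma$, which gives (1).

The canonical element $\sum_\omega\omega^*\otimes\omega$ is the exponential of a Lie series \cite{Reu}. The anti-homomorphism defined by $\tau\mapsto k(B^-\tau)$ takes Lie polynomials into $\g$. This gives the first part of (2). For $\gamma=\exp(xP)$, both $\tilde\gamma$ and $\exp(\hat xP)$ have the value $\hat x(\tau_1)\cdots\hat x(\tau_m)P^m\gamma(\emptyset)$ at $\tau_1\cdots\tau_m$.

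Statement (3) is naturality for the map $g\mapsto g\cdot\nu_0$. The first part of (4) follows from (3), (T1) and continuity. For the second part, choose $P$ with $\ad_P\neq0$ and differentiate $\Ad\exp(-s\hat xP)$ at $s=0$.
\end{proof}

Write $b=B^+(u)+b'$, where $u\in\OF$ and $b'\in[\cL,\cL]$.

\begin{definition}
The \emph{defect} of $b$ is the continuous linear form
\[
\ell(x)=\int_S x(D),\qquad D=u\diamond\bullet-b,
\]
on $\cR$. We apply it entrywise to vectors and matrices.
\end{definition}

The function $X_D\psi=X_uX\psi-X_b\psi$ compares two ways to advance an observable. The first applies $b$ to the additional equation $\dot\eta=X\psi$. The second differentiates $\psi$ along $X_b$.

\begin{lemma}\label{lem:defect}
We have $\ell(\hat x)=0$ for $x\in\cR$, and $\ell(EE')=0$ for $E,E'\in\cE$.
\end{lemma}

\begin{proof}
Both $\hat x(u\diamond\bullet)$ and $\hat x(b)$ equal $\hat x(B^+u)$. Next, $(EE')(u\diamond\bullet)=0$ because $X(EE')=0$. Finally $(EE')(b)=E(b)E'(\emptyset)+E(\emptyset)E'(b)=0$.
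\end{proof}

\section{An identity for the defect}
\label{sec:identity}

In this section we use the hypothesis (P) or (C). The rest of the argument depends on it only through the following statement.

\begin{proposition}\label{prop:identity}
Let $x_1,\dots,x_r\in\cB$ and let $P_1,\dots,P_r\in\g$ depend smoothly on $s=(s_1,s_2)\in\R^2$. Put $\gamma=\exp\sum_ix_iP_i(s)$ and $\xi_a=\tilde\gamma^{-1}\partial_a\tilde\gamma$, where $\partial_a=\partial/\partial s_a$. Then
\[
\ell([\xi_1,\xi_2])=0.
\]
\end{proposition}

\begin{proof}
Put
\[
e=\gamma^{-1}\tilde\gamma,\qquad \zeta_a=e^{-1}\partial_ae,\qquad \rho_a=(\partial_a\gamma)\gamma^{-1},\qquad \theta_a=\tilde\gamma^{-1}\rho_a\tilde\gamma.
\]
Then $\xi_a=\theta_a+\zeta_a$. Subtracting the Maurer--Cartan equations for $\xi$ and $\zeta$ gives
\[
[\xi_1,\xi_2]=[\zeta_1,\zeta_2]+\partial_2\theta_1-\partial_1\theta_2.
\]
The entries of $\zeta_a$ lie in $\cE$, so $\ell([\zeta_1,\zeta_2])=0$ by Lemma~\ref{lem:defect}. It remains to prove
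\begin{equation}\label{eq:closed}
\partial_2\ell(\theta_1)=\partial_1\ell(\theta_2),
\end{equation}
and it is enough to do so at $s=0$. Both sides are continuous in $x_i\in\cR$. By (T1) and Proposition~\ref{prop:limit}, we may assume that the $x_i$ are expansions of compactly supported functions along a solution $y(t)$ of an admissible system $(M,H)$.

We first turn the parameters into dynamical variables. Adjoin $w_1,w_2\in\g^*$ with weight one, leave $H$ unchanged, and put $I_a=\langle w_a,Z\rangle$ and $s_a=\sigma(w_a)$. Near $w=(\bar\mu,\bar\mu)$, the operator $\{\cdot,I_a\}$ acts as $\partial_a$ on functions of $(y,s)$. Apply Lemma~\ref{lem:extension} to $\varphi=\sum_i x_i(y)P_i(s)$, cut off outside a neighbourhood of $w=(\bar\mu,\bar\mu)$. This gives an admissible Hamiltonian $H_\eps(y,w,\nu)$ with two commuting first integrals. Near $w=(\bar\mu,\bar\mu)$ they are
\[
I_{a,\eps}=I_a+\eps J_a+O(\eps^2),\qquad J_a=\langle\nu,\rho_a\rangle.
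\]
Let $X^\eps_\omega$ be the operators of this system. We claim that
\begin{equation}\label{eq:drift}
X_b^\eps I_{a,\eps}=-\eps X^0_DJ_a+O(\eps^2).
\end{equation}
The $w_a$-component of $f^\eps$ has the form $\eps\kappa+O(\eps^2)$. Hence the $w_a$-component of $F(B^+\omega)$ is $\eps X^0_\omega\kappa+O(\eps^2)$, and that of $F(b')$ is $O(\eps^2)$. The operators $X^0_\omega$ do not differentiate in $w$. Therefore
\[
X_b^\eps I_a=\eps X_u^0\langle\kappa\cdot w_a,Z\rangle+O(\eps^2).
\]
The terms of order $\eps$ in $X^\eps I_{a,\eps}=0$ give $\langle\kappa\cdot w_a,Z\rangle=-X^0J_a$. So the coefficient of $\eps$ in $X_b^\eps I_{a,\eps}$ is $-X_u^0X^0J_a+X_b^0J_a$, which proves \eqref{eq:drift}.

Let $\Psi^t_\eps$ be the flow of $H_\eps$ and put
\[
q_a^\eps=\int_S(X_b^\eps I_{a,\eps})\circ\Psi^t_\eps\circ\Gamma_\eps.
\]
Since the two integrals commute,
\[
\{X_b^\eps I_{1,\eps},I_{2,\eps}\}+\{I_{1,\eps},X_b^\eps I_{2,\eps}\}=-(L_{X_b^\eps}\pi)(dI_{1,\eps},dI_{2,\eps}).
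\]
In case (P) the right side is zero. In case (C) it equals $-X^\eps\big(\pi'(dI_{1,\eps},dI_{2,\eps})\big)$, whose integral over each periodic orbit is zero. The map $\Psi^t_\eps\circ\Gamma_\eps$ is Poisson and pulls $I_{a,\eps}$ back to $I_a$. In both cases we obtain
\begin{equation}\label{eq:q}
\{q_1^\eps,I_2\}=\{q_2^\eps,I_1\}\qquad(\eps\neq0).
\end{equation}

At $\eps=0$, the solution through $\Gamma_0(y(0),w,\nu)$ is $(y(t),w,\gamma\cdot\nu)$. By Lemma~\ref{lem:hats}(3), the expansion of $J_a$ along it is $\langle\tilde\gamma\cdot\nu,\rho_a\rangle=\langle\nu,\theta_a\rangle$. Thus \eqref{eq:drift} gives
\[
q_a^\eps(y(0),w,\nu)=-\eps\langle\nu,\ell(\theta_a)\rangle+O(\eps^2).
\]
The brackets in \eqref{eq:q} differentiate only in $w$ and do not involve $\eps$. Divide by $\eps$ and let $\eps\to0$. As $\nu$ is arbitrary, we get \eqref{eq:closed}.
\end{proof}

\section{Vanishing of the defect}
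\label{sec:vanish}

We now solve the identity of Proposition~\ref{prop:identity}, first for real variables and then for group variables. Let $\cB_0\subset\cB$ be the closed subalgebra generated by the elements $\hat x$ with $x\in\cB$. It contains $\hat1=1$.

\begin{proposition}\label{prop:abelian}
If $[\g,[\g,\g]]\neq0$, then $\ell$ vanishes on $\cB_0$.
\end{proposition}

\begin{proof}
There are $P,Q\in\g$ with $\ad_P^2Q\neq0$. Otherwise $[P,[Q,W]]$ would be alternating, and hence zero by the Jacobi identity. Let $x,y\in\cB$ and apply Proposition~\ref{prop:identity} to
\[
\gamma=\exp\big((x+s_1y)(P+s_2Q)\big).
\]
By Lemma~\ref{lem:hats}(2), at $s=0$ we have
\[
\xi_1=\hat yP,\qquad \xi_2=\sum_{j\geq0}\frac{(-1)^j}{(j+1)!}\hat x^{j+1}\ad_P^jQ,\qquad [\xi_1,\xi_2]=\hat y\,(1-e^{-\hat x\ad_P})Q.
\]
Scaling $x$ separates the terms, so $\ell(\hat y\hat x)=\ell(\hat y\hat x^2)=0$. By polarisation and Lemma~\ref{lem:defect}, $\ell$ vanishes on all products of at most three generators.

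Write a longer product as $\chi\hat x\hat y$. Put $v=\hat x\hat y$ and $E=v-\hat v\in\cE$. Since $\chi-\hat\chi\in\cE$, Lemma~\ref{lem:defect} gives
\[
\ell(\chi E)=\ell(\hat\chi E)=\ell(\hat\chi\hat x\hat y)-\ell(\hat\chi\hat v)=0.
\]
Hence $\ell(\chi\hat x\hat y)=\ell(\chi\hat v)$. The right side has one factor less, and we conclude by induction and continuity.
\end{proof}

The next lemma belongs to the theory of commuting maps of Lie algebras \cite{BZ,LL}. We include the short proof. The \emph{centroid} of $\g$ is the space of linear maps that commute with every $\ad_Q$.

\begin{lemma}\label{lem:centroid}
Let $\g$ be semisimple and let $A:\g\to\g$ be linear.
\begin{enumerate}
\item If $[AQ,Q]=0$ for all $Q$, then $A$ lies in the centroid. This applies whenever there is a linear map $A'$ with $[AQ,W]+[Q,A'W]=0$ for all $Q,W$.
\item A bilinear map $C:\g\times\g\to\g$ that lies in the centroid in each argument is zero.
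\end{enumerate}
\end{lemma}

\begin{proof}
Pairing $[AQ,W]+[Q,A'W]=0$ with $Q$ under the Killing form gives $[AQ,Q]=0$. Polarising this gives $[AQ,W]=[Q,AW]$. Invariance of the Killing form then shows that the adjoint satisfies $A^*[Q,W]=[Q,AW]$. Expand $A^*[[Q,W],V]$ by the Jacobi identity, once before and once after using this formula. With $T=A^*-A$, the result is
\[
[Q,T[W,V]]=[W,T[Q,V]].
\]
A trilinear map that is symmetric in its first two arguments and antisymmetric in its last two is zero. So $T=0$, which proves (1).

For (2), the element $C([a,V],[a',Q])$ equals both $[a,[a',C(V,Q)]]$ and $[a',[a,C(V,Q)]]$. Hence $C(V,Q)$ commutes with $[\g,\g]=\g$.
\end{proof}

\begin{proposition}\label{prop:vanish}
If $\g$ is semisimple, then $\ell$ vanishes on $\cB$.
\end{proposition}

\begin{proof}
Let $\cB_1$ be the closed subspace of those $x\in\cB$ with $\ell(\hat\chi x)=0$ for all $\chi\in\cB$. Taking $\chi=1$ shows that $\ell$ vanishes on $\cB_1$, and Proposition~\ref{prop:abelian} gives $\cB_0\subset\cB_1$. We shall prove that $\cB_1=\cB$.

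\emph{Step 1: $\cB_1$ is a subalgebra.} Let $x\in\cB_1$ and $\chi\in\cB$. Since $x-\hat x$ lies in both $\cE$ and $\cB_1$, we have $\ell(\chi(x-\hat x))=\ell(\hat\chi(x-\hat x))=0$. So $x$ can be replaced by $\hat x$ in any product under $\ell$. For $x,y\in\cB_1$ this gives $\ell(\hat\chi xy)=\ell(\hat\chi\hat x\hat y)=0$.

\emph{Step 2: group variables.} Let $x_1,\dots,x_r\in\cB$ and $\gamma=\exp\sum_ix_iP_i$. Then $\tilde\gamma$ is an entire function of $P=(P_1,\dots,P_r)$. Write its formal logarithm as $\Lambda=\sum_{m\geq1}\Lambda_m$, where $\Lambda_m$ is homogeneous of degree $m$ in $P$. The coefficients of $\Lambda$ lie in $\g\otimes\cR$ by Lemma~\ref{lem:hats}(2). They lie in $\g\otimes\cB$ by Lemma~\ref{lem:hats}(4), since $\ad$ is injective. We show by induction on $m$, for all families $x_1,\dots,x_r$ at once, that the coefficients of $\Lambda_m$ lie in $\g\otimes\cB_1$. This holds for $\Lambda_1=\sum_i\hat x_iP_i$.

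Let $m\geq2$, and let $\partial_{i,Q}$ be the derivative with respect to $P_i$ in the direction $Q$. We have
\[
\xi_{i,Q}:=\tilde\gamma^{-1}\partial_{i,Q}\tilde\gamma=\sum_{l\geq0}\frac{(-1)^l}{(l+1)!}\ad_\Lambda^l\,\partial_{i,Q}\Lambda.
\]
The constant term is $\hat x_iQ$. By induction and Step 1, the terms of degree less than $m-1$ have coefficients in $\g\otimes\cB_1$. The term of degree $m-1$ equals $\partial_{i,Q}\Lambda_m$ modulo $\g\otimes\cB_1$. Put $T_j(P)=\ell(\hat x_j\Lambda_m(P))\in\g$. The part of degree $m-1$ of the identity $\ell([\xi_{i,Q},\xi_{j,W}])=0$ is then
\[
[\partial_{i,Q}T_j,W]+[Q,\partial_{j,W}T_i]=0.
\]
By Lemma~\ref{lem:centroid}(1), the map $Q\mapsto\partial_{i,Q}T_j$ lies in the centroid for all $i,j$ and $P$. Hence $(V,Q)\mapsto\partial_{k,V}\partial_{i,Q}T_j$ lies in the centroid in each argument, and it vanishes by Lemma~\ref{lem:centroid}(2). Since $T_j$ is homogeneous of degree $m\geq2$, we get $T_j=0$.

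Any $\chi\in\cB$ can be added to the family as $x_{r+1}$. Setting $P_{r+1}=0$ in $T_{r+1}=0$ gives $\ell(\hat\chi\Lambda_m)=0$, which completes the induction. It follows that $\Ad\tilde\gamma^{-1}$ has Taylor coefficients in $\cB_1$, and hence entries in $\cB_1$. By Lemma~\ref{lem:hats}(3), the coordinates of $\mu_1,\mu_2,\dots$ in every test system have expansions in $\cB_1$.

\emph{Step 3: the clock.} Regard a function $x(\mu_0)$ as a function of $t$ along the clock. By (T3), its expansion has the value $x^{(j)}(t)$ at the forest of $j$ single vertices, and is zero at all other forests. Thus $\hat x=x$ at every time near which $x$ is affine in $t$. In case (P), every function of $\mu_0$ therefore has the expansion of a smooth function of $\hat\sigma$.

In case (C), a partition of unity lets us assume that $x$ is supported in a short open arc. Choose an embedding $(x_1,x_2)$ of $S$ in the plane that equals $(t,0)$ on this arc. Choose a function $\Theta$ on the plane with $\Theta(x_1,x_2)=x$ that vanishes near the image of the rest of $S$. Then $x=\Theta(\hat x_1,\hat x_2)$ in $\cR$. So in both cases $x\in\cB_0$.

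The closed algebra $\cB_1$ now contains the expansions of all coordinates of all test systems. It therefore contains the expansions of all functions, and $\cB_1=\cB$.
\end{proof}

\section{Poisson LB-series}
\label{sec:main}

In this section we pass from the vanishing of the defect back to the element $b$, and then to methods.

\begin{lemma}\label{lem:point}
Let $z$ be a point of a system, and let $t$ be a function with $Xt=1$ and $X_bt=0$ at $z$. If $(X_D\psi)(z)=0$ for all $\psi$, then $X_b$ vanishes at $z$.
\end{lemma}

\begin{proof}
Given a function $\chi$, solve $X\psi=\chi$ near $z$ with $\psi=0$ on the level set of $t$ through $z$. Then $(X_b\psi)(z)=0$, so $(X_u\chi)(z)=(X_D\psi)(z)=0$. As $\chi$ is arbitrary, $X_b\psi=X_uX\psi-X_D\psi$ vanishes at $z$ for every $\psi$.
\end{proof}

\begin{lemma}\label{lem:detect}
Let $\g$ be semisimple and let $c\in\cL_n$. If $X_c$ vanishes at the initial point of every base orbit of every test system, then $c\in\cN(\g)$.
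\end{lemma}

\begin{proof}
Take a system with Lie algebra $\g^N$ and a point $y$. After pulling back along $g\mapsto g\cdot y$, we may assume that the manifold is $G^N$ near $y=1$. Consider the Picard iteration
\[
\dot g_1=f(1)g_1,\qquad \dot g_j=f(g_{j-1})g_j\quad(2\leq j\leq n).
\]
For a tree $\tau$ with at most $j$ vertices, the $g_j$-component of $F(\tau)$ at $(1,\dots,1)$ equals $F(\tau)(1)$ for the original system. This follows from \eqref{eq:eldiff} by induction on $j$. Hence the $g_n$-component of $F(c)$ at $(1,\dots,1)$ equals $F(c)(1)$.

Represent an element of $G$ by the image of a basis of $\g^*$, and extend $f$ to a neighbourhood in these coordinates. By (T2), the resulting triangular system, together with a clock, agrees near its initial point with a test system. The hypothesis shows that $F(c)(1)$ acts as zero on a basis of $(\g^N)^*$. Since $\g$ has no centre, $F(c)(1)=0$.
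\end{proof}

\begin{proposition}\label{prop:homogeneous}
Let $\g$ be semisimple. In case {\rm(P)} we have $b\in\cN(\g)$. In case {\rm(C)} we have $b\in\llbracket\bullet,\cL_{n-1}\rrbracket+\cN(\g)$.
\end{proposition}

\begin{proof}
In case (P), combine Proposition~\ref{prop:vanish}, Lemma~\ref{lem:point} with $t=\sigma(\mu_0)$, and Lemma~\ref{lem:detect}.

Consider case (C). Let $\cK$ be the set of $\omega\in\OF$ such that $X_\omega\psi$ vanishes along all base orbits, for all test systems and all $\psi$. The base orbits fill the submanifold $S\times(\g^*)^m$, and every $X_c$ with $c\in\cL$ is tangent to it. So $\cK$ is a two-sided ideal for $\diamond$. Rotating the clock takes test systems to test systems. Hence $\cK$ is the annihilator of the set of all expansions evaluated at $t=0$. This set is a unital subalgebra of $\OF^*$, so $\cK$ is also a coideal.

Let $U$ be the unital $\diamond$-subalgebra generated by $\bigoplus_{j\geq2}\cL_j$. It is stable under the derivation $\delta(\omega)=\bullet\diamond\omega-\omega\diamond\bullet$. The Poincar\'e--Birkhoff--Witt theorem gives $\OF=U\oplus(\bullet\diamond\OF)$. If $u_0$ is the component of $u$ in $U$, then
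\[
D\equiv-D'\pmod{\bullet\diamond\OF},\qquad D'=b+\delta(u_0)\in U.
\]
An element of $\bullet\diamond\OF$ gives a time derivative, whose integral over a periodic orbit is zero. So Proposition~\ref{prop:vanish} gives
\[
\int_S(X_{D'}\psi)(z(t))\,dt=0
\]
for every test system, base orbit and function. By (T3), the operator $X_{D'}$ commutes with multiplication by functions of $\mu_0$. We may therefore multiply the integrand by an arbitrary function of $t$. It follows that $D'\in\cK$.

Let $\Pi=\log^*(\mathrm{id})$ be the Eulerian idempotent of $(\OF,\diamond,\Delta_{\shuffle})$, which is a graded projection onto $\cL$ \cite{Reu}. It is built from the product, coproduct, unit and counit. It therefore preserves $\cK$, and it commutes with $\delta$, which is both a derivation and a coderivation. Thus
\[
b+\llbracket\bullet,\Pi u_0\rrbracket=\Pi D'\in\cK\cap\cL_n,
\]
and Lemma~\ref{lem:detect} finishes the proof.
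\end{proof}

We can now state the classification.

\begin{theorem}\label{thm:main}
Let $\g$ be a semisimple Lie algebra, let $\alpha$ be a method and let $1\leq p\leq\infty$.
\begin{enumerate}
\item The method is Poisson to order $p$ on $\g^N$ for all $N$ if and only if it has order $p$ on $\g$.
\item The method is nearly Poisson to order $p$ on $\g^N$ for all $N$ if and only if it has effective order $p$ on $\g$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are sufficient because the exact flow is Poisson. If $\alpha$ is Poisson to order $p$, then \eqref{eq:nearly} shows that $\beta_n$ satisfies (P) for $2\leq n\leq p$. Proposition~\ref{prop:homogeneous} gives (1).

For (2), note that processing preserves the property of being nearly Poisson to order $p$. Let $2\leq n\leq p$, and suppose that processing has already achieved $\beta_j\in\cN(\g)$ for $2\leq j<n$. The coefficient of $h^n$ in \eqref{eq:nearly} is
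\[
L_{X_{\beta_n}}\pi+L_X\pi_{n-1}=0.
\]
So $\beta_n$ satisfies (C), and $\beta_n\equiv\llbracket\bullet,c\rrbracket$ modulo $\cN(\g)$ for some $c\in\cL_{n-1}$. Processing by $c$ leaves the lower terms unchanged and replaces $\beta_n$ by $\beta_n+\llbracket c,\bullet\rrbracket\in\cN(\g)$. We conclude by induction. For $p=\infty$ the product of the processors converges, because their degrees increase.
\end{proof}

The ideal $\cN(\g)$ disappears when the Lie algebra runs through a classical series.

\begin{corollary}\label{cor:classical}
Let $\fa_k$ be one of the series $\mathfrak{sl}(k,\R)$, $\mathfrak{su}(k)$, $\mathfrak{so}(k)$, $\mathfrak{sp}(k)$. A method is Poisson on every $\fa_k$ if and only if $\alpha=\exp^\diamond(\bullet)$. It is nearly Poisson on every $\fa_k$ if and only if
\[
\alpha=\exp^\diamond(c)\diamond\exp^\diamond(\bullet)\diamond\exp^\diamond(-c)
\]
for some Lie series $c$.
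\end{corollary}

\begin{proof}
Both properties pass from a Lie algebra $\fa$ to a semisimple subalgebra $\mathfrak{s}$. Indeed, by complete reducibility the restriction map $q:\fa^*\to\mathfrak{s}^*$ has an $\mathfrak{s}$-equivariant linear section $\iota$. The vector fields $X_c$ of the Hamiltonians $H\circ q$ and $H$ are related by both $q$ and $\iota$. So the map $\pi'\mapsto(q\otimes q)\pi'\circ\iota$ on bivector fields intertwines their Lie derivatives. It also takes one Lie--Poisson tensor to the other, and hence preserves \eqref{eq:nearly}. Since $\fa_k^N\subset\fa_{kN}$, the hypothesis holds on all powers of $\fa_k$ for every large $k$.

It remains to show that $\cN(\fa_k)\cap\cL_n=0$ when $k$ is large compared to $n$. The proof of Theorem~\ref{thm:main} then applies with $0$ in place of $\cN(\g)$.

Let $\mathfrak{n}$ be the nilpotent Lie algebra $\cL/\bigoplus_{j>n}\cL_j$, with the bracket $-[\cdot,\cdot]$. On a group $M$ with this Lie algebra, choose $f$ so that
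\[
\big((\tau_1)_M\cdots(\tau_m)_Mf\big)(1)=B^+(\tau_1\cdots\tau_m)
\]
for all forests. This is possible because the right side vanishes in $\mathfrak{n}$ for forests with at least $n$ vertices, and so defines a linear map on the enveloping algebra. Induction gives $F(c)(1)=c$ for $c\in\cL_n$. By Ado's theorem, $\mathfrak{n}\otimes\mathbb{C}$ embeds in $\fa_k\otimes\mathbb{C}$ for large $k$. The value $F(c)(1)$ is a polynomial in the derivatives of $f$ at $1$. If it vanishes identically for $\fa_k$, then it does so for $\fa_k\otimes\mathbb{C}$, and hence for $\mathfrak{n}$. This forces $c=0$.
\end{proof}

\begin{remark}
In the substitution law of \cite{LMK,Rahm}, the map $f$ is replaced by $F(c)$ for a Lie series $c=\sum c_n$. Suppose that this always takes Lie--Poisson systems to Hamiltonian systems. Then each $c_n$ with $n\geq2$ satisfies (P) for every semisimple $\g$, and so $c_n=0$ by the proof above. The only such substitutions are the rescalings of time.
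\end{remark}

\begin{remark}
Lie group methods are applied to canonical systems on $T^*G\cong G\ltimes\g^*$ by letting this group act on itself \cite{BM}. For a Hamiltonian $H(\mu)$ one has $f=(dH,0)$. The projection to $\g^*$ is a Poisson submersion, up to the choice of sign, and it intertwines the two LB-series. A method that is symplectic on $T^*G$ is therefore Poisson on $\g$. Hence the exact flow is also the only LB-series that is symplectic on $T^*SO(k)$ for all $k$.
\end{remark}

\section{Methods with finitely many stages}
\label{sec:stages}

We end with the consequences for methods that can be implemented. The first result applies to every Lie algebra.

\begin{theorem}\label{thm:dichotomy}
For a Lie algebra $\g$, the following are equivalent.
\begin{enumerate}
\item $[\g,[\g,\g]]=0$.
\item Some method with finitely many stages is Poisson on $\g^N$ for all $N$.
\item Some method whose $B$-series differs from the exact flow is Poisson on $\g^N$ for all $N$.
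\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Then $a\cdot(a'\cdot\mu)=0$ and $\exp(a)\cdot\mu=\mu+a\cdot\mu$. The coadjoint orbits are affine subspaces, and the Poisson tensor is constant on each of them. The one-stage method
\[
\mu_1=\exp(hK)\cdot\mu_0,\qquad K=dH\big(\exp(hK/2)\cdot\mu_0\big)
\]
is then the ordinary midpoint rule on each orbit. It is symplectic there \cite{HLW}, and hence Poisson. This gives (2). A Runge--Kutta method has a rational stability function, so (2) implies (3).

Now suppose that $[\g,[\g,\g]]\neq0$ and that $\alpha$ is Poisson on all $\g^N$. Each $b=\beta_n$ with $n\geq2$ satisfies (P), so its defect vanishes on $\cB_0$. For $k\in\cR$, let $Jk\in\cR$ have the value $k(\omega)$ at the tree $B^+\omega$, and the value zero at all forests that are not trees. If $k$ is the expansion of a function on a test system, solve $X\psi=k$ locally with $\psi(z(0))=0$. Then $Jk=\hat\psi$. By continuity, $J\cB\subset\cB_0$.

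Consider a triangular system
\[
\dot\eta_0=1,\qquad \dot\eta_j=k_j(\eta_0,\dots,\eta_{j-1})
\]
with the action by translations, starting at the origin. The expansions satisfy $\eta_0=J1$ and $\eta_j=Jk_j$. By induction they lie in $\cB_0$, and so do the expansions of all functions. Lemma~\ref{lem:point} with $t=\eta_0$ shows that $X_b$ vanishes at the origin. Triangular systems separate the non-planar trees: take one variable for each vertex of a given tree, with derivative equal to the product of the variables of its children. Hence every $\beta_n$ with $n\geq2$ has zero $B$-series, and (3) fails.
\end{proof}

For a semisimple Lie algebra we can bound the order to which the bracket is preserved. The first bound below needs no powers of $\g$, so it applies to the rigid body bracket itself.

\begin{proposition}
Let $\g$ be semisimple and let $\alpha$ have $s$ stages.
\begin{enumerate}
\item If $\alpha$ is Poisson to order $p$ on $\g$, then $p\leq2s$.
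\item If $\alpha$ is nearly Poisson to order $p$ on $\g^N$ for all $N$, then $p\leq2s$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), identify $\g^*$ with $\g$ by the Killing form. Choose $Z$ such that $A=\ad_Z$ is not nilpotent. Let $M$ be a nonzero orbit, with symplectic form $\Omega$, on which $\langle\nu,\nu\rangle=r$. For any function $\lambda$, the Hamiltonian
\[
H=\langle Z,\nu\rangle+\tfrac12\eps\lambda(\nu)\big(\langle\nu,\nu\rangle-r\big)
\]
has $f=Z+\eps\lambda\nu$ on $M$. Let $\tau_k=B^+(\bullet^k)$ be the corolla with $k\geq1$ leaves. Then $F(\tau_k)=\eps Z_M^k(\lambda\nu)+O(\eps^2)$, and every other tree except $\bullet$ gives $O(\eps^2)$. So for $2\leq n\leq p$,
\[
F(\beta_n)=\eps\,q(A,Z_M)(\lambda\nu)+O(\eps^2).
\]
Here $q(x,y)$ is a homogeneous polynomial of degree $n-1$ with $q(x,0)=0$. Its coefficient of $y^{n-1}$ is the coefficient of $\tau_{n-1}$ in $\beta_n$.

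Write $q(x,x+y)=\sum_ja_jx^jy^{n-1-j}$. Since $Z_M\nu=A\nu$, the term of order $\eps$ in $X_{\beta_n}$ is
\[
V_\lambda=\sum_{j\geq1}a_j\,(Z_M^{n-1-j}\lambda)\,v_j,\qquad v_j=[A^j\nu,\nu].
\]
This vector field preserves $\Omega$ for every $\lambda$. Suppose that $a_j\neq0$ for some $j\geq1$, and take the least such $j$. The principal symbol of $\lambda\mapsto d(i_{V_\lambda}\Omega)$ at a covector $\vartheta$ is
\[
a_j\,\vartheta(Z_M)^{n-1-j}\,\vartheta\wedge i_{v_j}\Omega.
\]
It must vanish. As $\dim M\geq2$, we get $v_j=0$ wherever $Z_M\neq0$. This holds on every nonzero orbit, so $[A^j\nu,\nu]=0$ on all of $\g$ by density. Lemma~\ref{lem:centroid}(1) gives $A^{j+1}\nu=[A^jZ,\nu]=0$, a contradiction. Hence $q(x,x+y)=a_0y^{n-1}$. Putting $y=-x$ gives $a_0=0$, so $q=0$.

Thus no corolla occurs in $\beta_n$ for $2\leq n\leq p$. The underlying Runge--Kutta method therefore has order $p$ on the quadrature problems $\dot t=1$, $\dot y=k(t)$. A quadrature rule with $s$ nodes has order at most $2s$.

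For (2), the method has effective order $p$ on $\g$ by Theorem~\ref{thm:main}. Elements of $\cN(\g)$ have zero $B$-series, because a system on $\R^d$ extends locally from an abelian subgroup to $G^d$. On the scalar equation $\dot y=\lambda y$ all $B$-series commute, so processing does not change the stability function. This function therefore agrees with the exponential to order $p$. It is a quotient of two polynomials of degree at most $s$, so $p\leq2s$.
\end{proof}

\end{document}
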